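\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\title[The non-commuting, non-generating graph of an infinite group]{The non-commuting, non-generating graph\\of an infinite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}

\setlist[enumerate]{label={(\roman*)},font=\upshape}
\newcommand\diam{\mathrm{diam}}
\newcommand\sd{\mkern1.5mu{:}\mkern1.5mu}
\newcommand\nc{\Xi}
\newcommand\nd{\Xi^+}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
The non-commuting, non-generating graph $\nc(G)$ joins two non-central elements of a group $G$ when they generate a proper non-abelian subgroup. Freedman proved that if $G/Z(G)$ is not simple, then each component of $\nc(G)$ has diameter at most $4$, and left open which of the extreme cases of his theorem occur. We settle this problem. If $\nc(G)$ has an isolated vertex, then the bound drops to $3$, and this value is attained. A connected graph of diameter $4$ also occurs, and we characterise the groups with such a graph. Finally, we show that no bound holds for infinite simple groups: every countable family of diameters from $\{2,3,\ldots,\infty\}$ is realised by the nontrivial components of $\nc(G)$ for some $2$-generated simple group $G$.
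\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a group, and write $\overline G := G/Z(G)$. The \emph{non-commuting, non-generating graph} $\nc(G)$ is the graph on $G \setminus Z(G)$ whose edges are the pairs $\{x,y\}$ for which $\langle x,y\rangle$ is a proper non-abelian subgroup of $G$. It measures the gap between the commuting graph and the non-generating graph in Cameron's hierarchy \cite{cameron}. We write $\nd(G)$ for the graph that remains when the isolated vertices of $\nc(G)$ are deleted, and we call a connected component \emph{nontrivial} if it has more than one vertex.

The graph was introduced by Cameron, Freedman and Roney-Dougal \cite{cfr}, who treated the groups whose maximal subgroups are all normal. If the graph of such a group has an edge, then either $\diam(\nd(G)) = 2$, or $\nc(G)$ is connected with diameter $3$. Freedman then obtained the following general result, which we quote in condensed form.

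\begin{thm}[{\cite[Theorem 1.2]{nonsimple}}]
\label{thm:freedman}
Suppose that $\overline G$ is not simple and that $\nc(G)$ has an edge. Then either $\nd(G)$ is connected with diameter at most $4$, or $\nc(G)$ consists of two components of diameter $2$. If $\diam(\nd(G)) = 4$, or if $\diam(\nd(G)) = 3$ and $\nd(G) \ne \nc(G)$, then $G$ is infinite.
\end{thm}

This leaves three possibilities undecided: diameter $3$ with isolated vertices, diameter $4$ with isolated vertices, and diameter $4$ without them. They are the subject of Questions 4.5, 4.10 and 6.6 of \cite{nonsimple}. Our first main theorem eliminates the second possibility and realises the other two. The resulting list is exact.

\begin{thm}
\label{thm:main}
Suppose that $\overline G$ is not simple and that $\nc(G)$ has an edge. Then exactly one of the following holds.
\begin{enumerate}
\item $\nc(G)$ has an isolated vertex and $\diam(\nd(G)) = 2$. Here $G$ has an abelian normal subgroup of prime index, or every proper quotient of $\overline G$ is cyclic.
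\item $\nc(G)$ has an isolated vertex and $\diam(\nd(G)) = 3$. Here $\overline G$ is infinite, has a malnormal maximal subgroup, and has no nontrivial abelian normal subgroup, and every proper quotient of $\overline G$ is cyclic.
\item $\nc(G)$ is connected, and its diameter is $2$ or $3$.
\item $\nc(G)$ is connected, its diameter is $4$, and $G$ is as in Theorem~\ref{thm:four}.
\item $\nc(G)$ consists of two components, each of diameter $2$.
\end{enumerate}
Moreover, all five cases occur, as do both diameters in \textnormal{(iii)}.
\end{thm}

Recall that a subgroup is \emph{malnormal} if it meets its conjugate by each element outside it trivially. The groups that attain the bound $4$ can be recognised from their maximal subgroups. We denote the Frattini subgroup of $G$ by $\Phi(G)$.

\begin{thm}
\label{thm:four}
Suppose that $\overline G$ is not simple. Then $\nc(G)$ has a component of diameter $4$ if and only if $G$ is $2$-generated and has a normal, non-abelian maximal subgroup $M$ such that:
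\begin{enumerate}
\item $Z(G) < Z(M) = \Phi(G)$;
\item some, but not all, of the maximal subgroups $K \ne M$ of $G$ satisfy $K \cap M = Z(M)$; and
\item some $x \in M \setminus Z(M)$ is central in every maximal subgroup $K \ne M$ of $G$ that contains $x$.
\end{enumerate}
In this case $\nc(G)$ is connected, $M/Z(M)$ is an infinite simple group, and $|G:M|$ is an odd prime.
\end{thm}

Every odd prime arises here, and a single construction realises both new cases.

\begin{thm}
\label{thm:example}
For each odd prime $p$, there is a $2$-generated group $G$ with a normal subgroup of index $p$, such that $G$ satisfies case \textnormal{(iv)} of Theorem~\ref{thm:main} and $G/\Phi(G)$ satisfies case \textnormal{(ii)}.
\end{thm}

We next drop the hypothesis on $\overline G$. If $\overline G$ is finite and simple, then $\nc(G)$ is connected with diameter at most $5$, by \cite{simple}. That paper poses the corresponding problem for $2$-generated infinite simple groups. We show that their graphs can reproduce the distances of any countable graph. Below, $d$ denotes distance, which is $\infty$ for vertices in different components, and countable sets may be finite.

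\begin{thm}
\label{thm:simple}
Let $\Gamma$ be a non-empty countable graph. Then there exist a $2$-generated torsion-free simple group $G$ and a map $\lambda$ from $G \setminus \{1\}$ onto the vertex set of $\Gamma$ such that:
\begin{enumerate}
\item $x$ is isolated in $\nc(G)$ if and only if $\lambda(x)$ is isolated in $\Gamma$; and
\item $\max\{2,d(x,y)\} = \max\{2,d(\lambda(x),\lambda(y))\}$ for all vertices $x$ and $y$ of $\nd(G)$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:simple}
A non-empty family $(d_i)_{i \in I}$ is the family of diameters of the nontrivial components of $\nc(G)$, for some group $G$, if and only if $I$ is countable and $d_i \in \{2,3,\ldots,\infty\}$ for each $i$. The group can be chosen to be $2$-generated, torsion-free and simple, and we may prescribe whether or not $\nc(G)$ has isolated vertices.
\end{cor}

We do not address the question from \cite{simple} of whether a finite simple group can have a graph of diameter $5$.

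After some elementary lemmas in \S\ref{sec:prelims}, we prove the bound $3$ in the presence of isolated vertices in \S\ref{sec:three}. In \S\ref{sec:four} we prove Theorem~\ref{thm:four} and the restrictions in Theorem~\ref{thm:main}. These sections do not assume Theorem~\ref{thm:freedman}, although they adapt several arguments from \cite{nonsimple}, as we indicate along the way. The groups in Theorems~\ref{thm:example} and~\ref{thm:simple} are constructed in \S\ref{sec:limits} and \S\ref{sec:simple}, as direct limits of hyperbolic groups. This method is due to Ol'shanskii \cite{olshanskii}, and we use Minasyan's refinement \cite{minasyan} of it.

\section{Preliminaries}
\label{sec:prelims}

We set $Z := Z(G)$, and $x \sim y$ means that $x$ and $y$ are adjacent in $\nc(G)$. Two facts will be used without comment. First, no group is the union of two proper subgroups. Hence if two elements or subgroups both fail to centralise a subgroup $A$, then some element of $A$ is centralised by neither. Second, every proper subgroup of a finitely generated group lies in a maximal subgroup. Hence if $G$ is finitely generated, then a vertex is non-isolated precisely when it lies in $K \setminus Z(K)$ for some maximal subgroup $K$.

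\begin{lem}[{\cite[\S2]{cfr}}]
\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $H < G$, then any two elements of $H \setminus Z(H)$ have a common neighbour in $H$.
\item Each nontrivial component of $\nc(G)$ has diameter at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take an element of $H$ that commutes with neither. For (ii), suppose that $x \sim y$. Then $x \sim xy$, and one of $x$, $y$ and $xy$ is not an involution. This element and its inverse are distinct, non-adjacent vertices with the same neighbours.
\end{proof}

Call an element of $G$ \emph{passive} if it lies in no generating pair for $G$. A passive element is adjacent to every element with which it does not commute. Part (ii) of the next lemma is essentially \cite[Lemma 2.8]{nonsimple}.

\begin{lem}
\label{lem:passive}
Let $N \trianglelefteq G$.
\begin{enumerate}
\item Any two passive vertices have a common neighbour. In particular, if $G$ is non-abelian and not $2$-generated, then $\nc(G)$ is connected with diameter $2$.
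\item If $G/N$ is not cyclic, then every element of $N$ is passive.
\item If $N$ is non-abelian, then $G/C_G(N)$ is not cyclic, and so every element of $C_G(N)$ is passive.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take an element of $G$ that commutes with neither vertex. Part (ii) is clear. For (iii), note that the non-cyclic group $N/Z(N)$ embeds in $G/C_G(N)$.
\end{proof}

\begin{lem}
\label{lem:max}
Let $M$ and $K$ be distinct maximal subgroups of $G$ with $M \trianglelefteq G$, and let $A := K \cap M$.
\begin{enumerate}
\item If $y \in K \setminus M$, then $K = A\langle y\rangle$. Hence $y$ centralises $A$ only if $y \in Z(K)$.
\item If $K$ normalises a subgroup $B$ of $M$ with $B \not\le A$, then $G = BK$ and $M = BA$. If, in addition, $B$ centralises $A$, then $A \trianglelefteq G$.
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $A$ is normal in $K$, and its index is the prime $|G:M|$. This gives (i). In (ii), the subgroup $BK$ properly contains $K$, so $G = BK$, and Dedekind's law gives $M = BA$. The last claim holds because $B$ and $K$ then both normalise $A$.
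\end{proof}

The following is a special case of \cite[Lemma 12]{cfr}.

\begin{lem}
\label{lem:twonormal}
Let $K$ and $L$ be normal maximal subgroups of $G$, and let $x \in K$ and $y \in L$. If neither $x$ nor $y$ lies in $Z(K) \cup Z(L)$, then $d(x,y) \le 2$.
\end{lem}

\begin{proof}
If $x \in L$ or $y \in K$, then Lemma~\ref{lem:basic}(i) applies. Otherwise, Lemma~\ref{lem:max}(i) shows that neither element centralises $K \cap L$, and so this subgroup contains a common neighbour.
\end{proof}

\section{Isolated vertices and components of diameter at most three}
\label{sec:three}

In this section, $G$ is non-abelian and $2$-generated. If $\overline G$ is not simple, then $G$ has a maximal normal subgroup $M$ with $Z < M$. We treat three of the four possibilities for $M$ here, and the last in \S\ref{sec:four}. The first two propositions correspond to parts of \cite[\S\S5--6]{nonsimple}.

\begin{prop}
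\label{prop:simplequo}
Suppose that $Z < M \trianglelefteq G$, with $G/M$ non-abelian and simple. Then $\nc(G)$ is connected with diameter at most $3$.
\end{prop}

\begin{proof}
Let $C := C_G(M)$, a proper normal subgroup of $G$. If $M$ is abelian, then $C = M$. Thus, whether or not $M$ is abelian, Lemma~\ref{lem:passive} shows that every element of $M \cup C$ is passive. Any two elements of $G \setminus C$ have a common neighbour in $M$, since neither centralises $M$. In particular, each of them has a passive neighbour. As any two passive vertices are at distance at most $2$, the result follows.
\end{proof}

\begin{prop}
\label{prop:abelian}
Suppose that $G$ has an abelian normal subgroup $M$ of prime index $p$. Then $d(x,y) \le 2$ for all vertices $x$ and $y$ of $\nd(G)$.
\end{prop}

\begin{proof}
Each element of $M \setminus Z$ has centraliser $M$, and $g^p \in Z$ for each $g \in G \setminus M$. Choose maximal subgroups $K$ and $L$ with $x \in K \setminus Z(K)$ and $y \in L \setminus Z(L)$. The subgroups $A := K \cap M$ and $B := L \cap M$ are normal in $G$, and by Lemma~\ref{lem:max}(i), neither lies in $Z$. If $G/A$ is not cyclic, then the elements of $A$ are passive, and we set $n := 1$. Otherwise, $K \trianglelefteq G$, and $n := |G:K|$ is a prime different from $p$.

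Suppose first that $x \in M$, so that $x \in A \setminus Z$. Choose $g \in K^* := L \setminus (M \cup C_L(y))$. Since $n$ is coprime to $p$ and $g^p \in Z$, the element $g^n$ also lies in $K^*$, and so commutes with neither $x$ nor $y$. Moreover, $x$ is passive or $g^n \in K$. Hence $x \sim g^n \sim y$.

By symmetry, we may now assume that $x,y \notin M$. Then no element of $M \setminus Z$ commutes with $x$ or with $y$. If $G/A$ is not cyclic, then any element of $A \setminus Z$ is a common neighbour of $x$ and $y$, and similarly for $B$. In the remaining case $K$ and $L$ are both normal, and Lemma~\ref{lem:twonormal} applies.
\end{proof}

The next result is the one that lowers the bound of \cite[Lemma 6.5]{nonsimple} from $4$ to $3$.

\begin{prop}
\label{prop:smallcentre}
Suppose that $G$ has a normal, non-abelian maximal subgroup $M$ with $Z(M) = Z$. Then $\nd(G)$ is connected with diameter at most $3$.
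\end{prop}

\begin{proof}
Any two elements of $M \setminus Z$ are at distance at most $2$, by Lemma~\ref{lem:basic}(i). Let $x$ and $y$ be non-isolated vertices outside $M$. Choose maximal subgroups $K$ and $L$ with $x \in K \setminus Z(K)$ and $y \in L \setminus Z(L)$, and let $A := K \cap M$ and $B := L \cap M$. By Lemma~\ref{lem:max}(i), $x$ does not centralise $A$, and $y$ does not centralise $B$. In particular, $x$ has a neighbour in $M$, and so is at distance at most $3$ from every element of $M \setminus Z$. It remains to bound $d(x,y)$.

If $[A,B] \ne 1$, then choose $a \in A$ centralising neither $x$ nor $B$, and then $b \in B$ centralising neither $a$ nor $y$. This gives $x \sim a \sim b \sim y$. If $A = B$, then $A$ contains a common neighbour of $x$ and $y$. We may therefore assume that $[A,B] = 1$ and, by symmetry, that $B \not\le A$.

Now $C_M(A) \not\le A$, and Lemma~\ref{lem:max}(ii) gives $A \trianglelefteq G$ and $M = C_M(A)A$. Hence $Z(A) \le Z(M) = Z$. Since $A \not\le Z$, the group $A$ is non-abelian. As $[A,B] = 1$, this forces $A \not\le B$, and the same argument shows that $B$ is non-abelian and normal in $G$. By Lemma~\ref{lem:passive}(iii), the elements of $A \le C_G(B)$ are passive.

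If $y$ centralised $A$, then the normal subgroup $C_G(A)$ would contain the maximal subgroup $L = B\langle y\rangle$. Thus $G/C_G(A)$ would be cyclic, contrary to Lemma~\ref{lem:passive}(iii). Therefore, some $a \in A$ commutes with neither $x$ nor $y$, and $x \sim a \sim y$.
\end{proof}

We now record what an isolated vertex implies about $G$; compare \cite[Propositions 2.6 and 6.2]{nonsimple}.

\begin{prop}
\label{prop:isolated}
Suppose that $\nc(G)$ has an isolated vertex, and that $G$ has no abelian normal subgroup of prime index.
\begin{enumerate}
\item $\overline G$ has a nontrivial malnormal maximal subgroup, and its proper quotients are all cyclic.
\item If $\overline G$ is finite or has a nontrivial abelian normal subgroup, then $d(x,y) \le 2$ for all vertices $x$ and $y$ of $\nd(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $g$ be isolated. Each maximal subgroup containing $g$ centralises it, and so $K := C_G(g)$ is the only such subgroup. Thus $\langle g,h\rangle = G$ for all $h \in G \setminus K$. If $K$ were normal, then $G/Z(K)$ would be cyclic and $K$ would be abelian, contrary to hypothesis. Hence for $h \in G \setminus K$, the only maximal subgroup containing $g^h$ is $K^h \ne K$. It follows that $\langle g,g^h\rangle = G$, and so $K \cap K^h = Z$. Therefore $K/Z$ is malnormal in $\overline G$. In particular, if $Z < N \trianglelefteq G$, then $N \not\le K$, and so $G = N\langle g\rangle$.

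(ii) If $\overline G$ is finite, then it is a Frobenius group by (i), and its kernel is nilpotent \cite{thompson}. Thus in either case $\overline G$ has a nontrivial abelian normal subgroup $\overline N$. By Lemma~\ref{lem:twonormal}, it suffices to show that each non-abelian maximal subgroup $L$ of $G$ is normal and satisfies $Z(L) \le Z$.

This is clear if $G = ZL$, so assume that $Z \le L$, and let $\overline L := L/Z$. If $\overline L$ is core-free, then $\overline G = \overline N\,\overline L$, and $\overline N \cap \overline L$ is normal in $\overline G$ and hence trivial. But then $\overline L \cong \overline G/\overline N$ is cyclic and $L$ is abelian, a contradiction. Thus $\overline L$ has a nontrivial core, and $L \trianglelefteq G$ by (i). Finally, $G/Z(L)$ is not cyclic, and so (i) yields $Z(L) = Z$.
\end{proof}

\section{Groups whose graphs have diameter four}
\label{sec:four}

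We turn to the remaining configuration, which is that of \cite[\S4]{nonsimple}. The following notation is in force until the end of Proposition~\ref{prop:four}.

\begin{assump}
\label{assump:large}
The group $G$ is $2$-generated, and $M$ is a normal, non-abelian maximal subgroup whose centre $W$ properly contains $Z$. Let $\cK$ be the set of maximal subgroups of $G$ other than $M$, and partition the vertices of $\nc(G)$ into
\[X := M \setminus W \qquad\text{and}\qquad Y := (G \setminus M) \cup (W \setminus Z).\]
A subgroup $K \in \cK$ is \emph{thin} if $K \cap M = W$, and \emph{thick} if $K \cap M \not\le W$.
\end{assump}

\begin{lem}
\label{lem:large}
\leavevmode
\begin{enumerate}
\item Each $z \in W \setminus Z$ is passive and has neighbourhood $G \setminus M$. Any two vertices of $X$ are at distance at most $2$, as are any two vertices of $Y$.
\item If $K \in \cK$ and $W \not\le K$, then $K \cap M$ is non-abelian and normal in $G$, and $M = W(K \cap M)$.
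\item Each member of $\cK$ is non-abelian, and is either thin or thick.
\end{enumerate}
\end{lem}

\begin{proof}
The element $z$ is passive by Lemma~\ref{lem:passive}(iii), and $C_G(z) = M$. This and Lemma~\ref{lem:basic}(i) give (i). Part (ii) follows from Lemma~\ref{lem:max}(ii) with $B = W$. Part (iii) follows from (i) if the subgroup contains $W$, and from (ii) if it does not.
\end{proof}

The second part of the next lemma answers \cite[Question 4.5]{nonsimple} in the negative. Its proof begins with a reduction from \cite[Proposition 4.4]{nonsimple}, where the bound is obtained for finite groups. The last paragraph removes the need for finiteness.

\begin{lem}
\label{lem:xz}
If every member of $\cK$ is thin, then the components of $\nc(G)$ are $X$ and $Y$. Otherwise, $d(x,z) \le 3$ for all $x \in X$ and $z \in W \setminus Z$.
\end{lem}

\begin{proof}
In the first case, no element of $X$ lies in a member of $\cK$, so all neighbours of such an element lie in $X$, and we apply Lemma~\ref{lem:large}(i). Assume now that $\cK$ has a thick member, and suppose that $d(x,z) > 3$.

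Let $K \in \cK$, and choose $t \in K \setminus (M \cup Z(K))$. Then $t$ does not centralise $K \cap M$, by Lemma~\ref{lem:max}(i). If $x$ did not centralise this subgroup either, then we would have $x \sim a \sim t \sim z$ for some $a \in K \cap M$. Hence $x$ centralises the normal subgroup $T := \langle K \cap M \mid K \in \cK\rangle$ of $G$. In particular, $T \ne M$. Since $T(K \cap M) = T$, Lemma~\ref{lem:max}(ii) now shows that $T = K \cap M$ for every $K \in \cK$. Thus $T = \Phi(G)$, and as $G$ is not cyclic, the elements of $T$ are passive. By Lemma~\ref{lem:passive}(i), $x \notin T$.

It follows that the normal subgroup $C := C_M(T)$, which contains $x$, lies in no member of $\cK$. Hence $M = CT$ by Lemma~\ref{lem:max}(ii). In addition, if $y \in G \setminus M$, then $C\langle y\rangle$ lies in no maximal subgroup, and so $G/C$ is cyclic. Lemma~\ref{lem:passive}(iii) implies that $T$ is abelian. Therefore $M = CT = C$, that is, $T \le W$. This contradicts the existence of a thick subgroup.
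\end{proof}

The next lemma is a variant of \cite[Proposition 4.9]{nonsimple}.

\begin{lem}
\label{lem:xy}
Let $x \in X$ and $y \in G \setminus M$. If $y$ lies in a thick subgroup, or if $W \not\le \Phi(G)$, then $d(x,y) \le 3$.
\end{lem}

\begin{proof}
\textbf{Case (a)}: $y$ lies in a thick subgroup $K$. Let $A := K \cap M$. If $y$ does not centralise $A$, then $y$ is adjacent to an element of $A \setminus (W \cup C_A(y)) \subseteq X$, and so $d(x,y) \le 3$. If $y$ centralises $A$, then $W \not\le K$, since $y$ does not centralise $W$. By Lemmas~\ref{lem:large}(ii) and~\ref{lem:passive}(iii), $y$ is passive. Neither $x$ nor $y$ centralises $M$, and so they have a common neighbour in $M$.

\medskip

\noindent\textbf{Case (b)}: $y$ lies in no thick subgroup, and $W \not\le L$ for some $L \in \cK$. Let $K$ be a maximal subgroup containing $y$, so that $K$ is thin. By Lemma~\ref{lem:large}(ii), $U := L \cap M$ is non-abelian and normal in $G$, and $M = WU$. No thin subgroup contains $U$, and so $G = U\langle y\rangle$. Hence $y \notin L$, and $L$ is normal in $G$, of prime index $q \ne |G:M|$.

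Since $W \le K$, we have $y \notin Z(K)$. Thus Lemma~\ref{lem:max}(i), with $L$ in place of $M$, shows that $y$ does not centralise $K \cap L$. Nor does $U$. Indeed, $y^q \in (K \cap L) \setminus M$, and if $U$ centralised $y^q$, then $K = W\langle y^q\rangle$ would be normal in $UK = G$. The group $M/W \cong G/K$ would then be cyclic, although $M$ is non-abelian.

We can therefore choose $f \in K \cap L$ centralising neither $y$ nor $U$. As $M = WU$, the element $x$ does not centralise $U$ either. Hence some $s \in U$ commutes with neither $f$ nor $x$, and $y \sim f \sim s \sim x$.
\end{proof}

\begin{prop}
\label{prop:four}
Suppose that $\cK$ has a thick member. Then $\nc(G)$ is connected with diameter at most $4$. The diameter equals $4$ if and only if $M$ satisfies conditions \textnormal{(i)--(iii)} of Theorem~\ref{thm:four}.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:large}(i) and~\ref{lem:xz}, all distances are at most $4$, and a pair at distance $4$ consists of some $x \in X$ and some $y \in G \setminus M$. For such a pair, Lemma~\ref{lem:xy} shows that $y$ lies in a thin subgroup $K$, and that $W \le \Phi(G) \le K \cap M = W$. Hence conditions (i) and (ii) are necessary.

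Assume now that these two conditions hold. Let $K$ be any thin subgroup, and let $y \in K \setminus M$. A maximal subgroup containing an element $t \in K \setminus W$ also contains $\Phi(G)\langle t\rangle = K$. Thus all neighbours of $t$, and in particular all neighbours of $y$, lie in $K \setminus Z \subseteq Y$. The neighbours of the elements of $W \setminus Z$ also lie in $Y$. Together with Lemma~\ref{lem:large}(i), this shows that $Y$ is precisely the set of vertices at distance at most $2$ from $y$.

Consequently, $x \in X$ satisfies $d(x,y) = 4$ if and only if it has no neighbour in $Y$, or equivalently, no neighbour outside $M$. If $x$ has a neighbour outside $M$, then $x \in L \setminus Z(L)$ for some $L \in \cK$. Conversely, given such an $L$, any element of $L \setminus (M \cup C_L(x))$ is a neighbour of $x$. Hence $d(x,y) = 4$ exactly when $x$ is as in condition (iii).
\end{proof}

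\begin{proof}[Proof of Theorem~\ref{thm:four}, and of Theorem~\ref{thm:main} except for its last sentence]
We may assume that $\nc(G)$ has an edge and, by Lemma~\ref{lem:passive}(i), that $G$ is $2$-generated. Let $M$ be a maximal normal subgroup of $G$ with $Z < M$.

If $G/M$ is non-abelian, if $M$ is abelian, or if $Z(M) = Z$, then Propositions~\ref{prop:simplequo}--\ref{prop:smallcentre} show that $\nd(G)$ is connected with diameter at most $3$. Otherwise, Assumption~\ref{assump:large} holds. Then by Lemmas~\ref{lem:large} and~\ref{lem:xz} and Proposition~\ref{prop:four}, $\nc(G)$ either consists of two nontrivial components of diameter at most $2$, or is connected with diameter at most $4$. In view of Lemma~\ref{lem:basic}(ii), the graph is as in exactly one case of Theorem~\ref{thm:main}. The claims about $G$ in cases (i) and (ii) follow from Propositions~\ref{prop:abelian} and~\ref{prop:isolated}.

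In particular, a component of diameter $4$ arises only under the hypotheses of Proposition~\ref{prop:four}, which yields the equivalence and the connectedness in Theorem~\ref{thm:four}. Finally, conditions (i) and (ii) of that theorem provide maximal subgroups $K,L \ne M$ with $K \cap M = Z(M) < L \cap M$. By \cite[Proposition 4.6]{nonsimple}, this implies that $M/Z(M)$ is infinite and simple and that $|G:M|$ is odd.
\end{proof}

\section{Limits of hyperbolic groups}
\label{sec:limits}

A subgroup $J$ of a hyperbolic group $H$ is \emph{non-elementary} if it is not virtually cyclic. In this case, there is a unique largest finite subgroup of $H$ normalised by $J$, denoted by $E(J)$ \cite[Proposition 1]{olshanskii}. A subgroup of $H$ is \emph{quasiconvex} if and only if it is finitely generated and undistorted. In particular, finite subgroups and cyclic subgroups are quasiconvex.

Both of our constructions rest on the following result, which combines Lemma 1.1 and Theorems 1 and 3 of \cite{minasyan}. The case where $Q$ is finite, which suffices for this section, is due to Ol'shanskii \cite[Theorems 1 and 2]{olshanskii}.

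\begin{thm}[Ol'shanskii, Minasyan]
\label{thm:quotient}
Let $H$ be a non-elementary hyperbolic group, let $\cP$ be a finite set of quasiconvex subgroups of $H$, and let $Q$ be their union. Let $J_1,\ldots,J_k$ be non-elementary subgroups of $H$ such that, for each $i$:
\begin{enumerate}[label={(\alph*)}]
\item $E(J_i) = E(H)$, and $J_i$ and $H$ induce the same group of automorphisms of $E(H)$; and
\item $|J_i : J_i \cap P^h| = \infty$ for all $P \in \cP$ and $h \in H$.
\end{enumerate}
Then there is an epimorphism $\phi$ from $H$ to a non-elementary hyperbolic group $\widetilde H$ such that:
\begin{enumerate}
\item $\phi(J_i) = \widetilde H$ for each $i$;
\item $\phi$ is injective on $Q$, and $\phi(P)$ is quasiconvex for each $P \in \cP$;
\item two elements of $Q$ are conjugate in $H$ whenever their images are conjugate in $\widetilde H$;
\item $C_{\widetilde H}(\phi(a)) = \phi(C_H(a))$ for each $a \in Q$; and
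\item $\phi$ induces a bijection between the conjugacy classes of elements of finite order in $H$ and those in $\widetilde H$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:four} calls for a central extension of an infinite simple group, with an automorphism that moves the centre. Groups of this general shape were recently built for a different purpose by Ivanov and Kadantsev \cite{ivanov}, from the embedding theorems of Obraztsov \cite{obraztsov}. We instead carry a finite normal subgroup through repeated applications of Theorem~\ref{thm:quotient}, while prescribing the maximal subgroups that we need.

Fix an odd prime $p$, a prime $r \equiv 1 \pmod p$, and a faithful action of $C_p$ on a group $V$ of order $r$. Let $R_1 := C_r$ and $R_2 := C_p$, and let $R_3$ be the non-abelian group $C_r \sd C_p$. We let $R_1$ act trivially on $V$, and let $R_2$ and $R_3$ act through their quotients $C_p$. Define
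\[G_0 := V \sd (R_1 * R_2 * R_3), \qquad P_i := VR_i, \qquad Q := P_1 \cup P_2 \cup P_3.\]
Call a quotient $H$ of $G_0$ \emph{good} if it has the following properties.
\begin{enumerate}[label={(G\arabic*)}]
\item $H$ is non-elementary and hyperbolic, and $Q$ maps injectively to $H$. We identify $Q$ with its image.
\item Every element of finite order in $H$ is conjugate to an element of $Q$.
\item If $a \in P_i \setminus V$ and $g \in H$ satisfy $a^g \in P_j$, then $i = j$ and $g \in P_i$.
\end{enumerate}
The virtually free group $G_0$ is good, by the standard description of torsion and conjugacy in the free product $G_0/V$. In each good quotient $H$, the subgroup $V$ is normal and $|H:C_H(V)| = p$.

\begin{lem}
\label{lem:good}
Let $H$ be good, and let $a \in P_i \setminus V$ and $g \in H \setminus P_i$. If $J := \langle a,g\rangle$ does not centralise $V$, then $H$ has a good quotient that is generated by the images of $a$ and $g$.
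\end{lem}

\begin{proof}
Let $\widehat H := H/V$ act on the disjoint union $\Omega$ of the sets of right cosets of $P_1$, $P_2$ and $P_3$ in $H$. By (G2) and (G3), each nontrivial element of finite order in $\widehat H$ fixes exactly one point. Let $F$ be a nontrivial finite subgroup of $\widehat H$. Counting the fixed points of its nontrivial elements gives
\[|F| - 1 = \sum_{\omega \in \Omega} (|F_\omega| - 1) = \sum_{\Delta} (|F| - |\Delta|),\]
where $\Delta$ runs over the orbits of $F$. Each non-zero term of the last sum is at least $|F|/2$. Hence there is exactly one such term, and its orbit has size $1$. Thus $F$ has a unique fixed point, which is also fixed by $N_{\widehat H}(F)$.

The only point fixed by $a$ is the coset $P_i$, and $g$ moves this point. Therefore $\widehat J := JV/V$ normalises no nontrivial finite subgroup of $\widehat H$. A nontrivial virtually cyclic group with no nontrivial finite normal subgroup is infinite cyclic or infinite dihedral. Since $Va$ is a nontrivial element of odd order in $\widehat J$, we conclude that $J$ is non-elementary. It also follows that $E(J) = V = E(H)$. As $J$ does not centralise $V$, it induces on $V$ the same group of order $p$ as $H$ does.

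We may now apply Theorem~\ref{thm:quotient} to $J$, with $\cP = \{P_1,P_2,P_3\}$; hypothesis (b) holds since these groups are finite. The quotient $\widetilde H = \phi(J)$ satisfies (G1) and (G2), by parts (ii) and (v) of that theorem. For (G3), suppose that $b \in P_j \setminus V$ and $u \in \widetilde H$ satisfy $b^u \in P_l$. By part (iii), and (G3) for $H$, we have $j = l$ and $b^u = b^h$ for some $h \in P_j$. Part (iv) then gives $uh^{-1} \in \phi(C_H(b)) \le P_j$, and so $u \in P_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
List the elements of $(Q \setminus V) \times G_0$ as $(a_1,g_1), (a_2,g_2), \ldots$. We define a sequence of epimorphisms $G_0 \to G_1 \to G_2 \to \cdots$ between good groups. If the images of $a_n$ and $g_n$ in $G_{n-1}$ satisfy the hypotheses of Lemma~\ref{lem:good}, then $G_n$ is the quotient given by that lemma. Otherwise, $G_n := G_{n-1}$.

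Let $G$ be the direct limit of this sequence. Each equation that holds in $G$ already holds in some $G_n$. Hence $Q$ embeds in $G$, property (G3) holds in $G$, and $M := C_G(V)$ is a normal subgroup of index $p$. The construction also ensures the following.
\begin{enumerate}[label={(G4)}]
\item If $a \in P_i \setminus V$ and $g \in G \setminus P_i$ do not both lie in $M$, then $\langle a,g\rangle = G$.
\end{enumerate}
In particular, $G$ is $2$-generated. We verify the conditions of Theorem~\ref{thm:four}.

The subgroup $M$ contains elements of both $P_1 \setminus V$ and $P_3 \setminus V$. By (G3), an element that centralises $M$ modulo $V$ lies in $P_1 \cap P_3 = V$. Hence $Z(M) = V < M$ and $Z(G/V) = 1$. As $V$ has prime order and is not central, $Z(G) = 1$.

Neither $P_2$ nor $P_3$ lies in $M$, and so (G4) shows that both are maximal in $G$. We have $P_2 \cap M = V < P_3 \cap M$, which gives condition (ii) and shows that $\Phi(G) \le V$. If a subgroup $J$ satisfies $G = VJ$, then $J$ contains an element of $P_2 \setminus V$ and an element of $G \setminus P_2$, and so $J = G$ by (G4). Hence $\Phi(G) = V$, and condition (i) holds. Finally, (G4) shows that $M$ is the only maximal subgroup containing a given $x \in P_1 \setminus V$, and this gives condition (iii). Thus $\nc(G)$ is connected with diameter $4$.

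Now let hats denote images in $\widehat G := G/V$. This group has trivial centre and is not simple. By (G4), each nontrivial element of the abelian group $\widehat P_2$ is isolated in $\nc(\widehat G)$. Let $t \in P_3 \setminus M$. Then $\hat t$ is not central in $\widehat P_3 \cong R_3$, and so is not isolated, while (G4) shows that all of its neighbours lie in $\widehat P_3$. For $g \in G \setminus P_3$, property (G3) gives $\widehat P_3 \cap \widehat P_3^{\,\hat g} = 1$. Hence the non-isolated vertices $\hat t$ and $\hat t^{\,\hat g}$ are at distance at least $3$. By the part of Theorem~\ref{thm:main} already proved, $\widehat G$ satisfies case (ii).
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Cases (ii) and (iv) occur by Theorem~\ref{thm:example}. Finite examples for the other cases are given in \cite[\S5]{nonsimple}. The dihedral group of order $12$ satisfies (i), the groups $S_3 \times S_3$ and $S_4$ satisfy (iii) with diameters $2$ and $3$, respectively, and certain soluble subgroups of the Suzuki groups satisfy (v).
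\end{proof}

\section{Infinite simple groups}
\label{sec:simple}

Fix a non-empty countable graph $\Gamma$. For vertices $u$ and $v$ of $\Gamma$, write $u \approx v$ if they are adjacent, or if they are equal and not isolated. Note that $u \approx v$ implies $u \approx u$. We will label group elements by vertices of $\Gamma$. Non-commuting elements with unrelated labels will be forced to generate the group, while the edges that we want will be preserved inside free subgroups.

In a torsion-free hyperbolic group, each nontrivial element lies in a unique maximal cyclic subgroup, which is its centraliser. Hence nontrivial powers of two non-commuting elements do not commute. In addition, each non-abelian subgroup is non-elementary. Two nontrivial elements are \emph{commensurable} if a nontrivial power of one is conjugate to a power of the other.

A \emph{stage} is a triple $(H,\cP,\lambda)$ of the following kind. The group $H$ is non-elementary, torsion-free and hyperbolic; $\cP$ is a non-empty finite set of quasiconvex free subgroups of $H$, whose union we denote by $Q$; and $\lambda$ assigns to each element of $Q \setminus \{1\}$ a vertex of $\Gamma$, its \emph{label}, so that:
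\begin{enumerate}[label={(S\arabic*)}]
\item $\lambda(a) = \lambda(b)$ whenever $a$ and $b$ are commensurable in $H$; and
\item $\lambda(a) \approx \lambda(b)$ whenever $a$ and $b$ are non-commuting elements of one member of $\cP$.
\end{enumerate}
A \emph{morphism} from this stage to a stage $(\widetilde H,\widetilde\cP,\widetilde\lambda)$ is a homomorphism $H \to \widetilde H$ that is injective on $Q$, maps each member of $\cP$ onto a member of $\widetilde\cP$, and preserves labels. A subgroup $J$ of $H$ is \emph{large} if it is non-abelian and $|J : J \cap P^h| = \infty$ for all $P \in \cP$ and $h \in H$.

\begin{lem}
\label{lem:collapse}
Let $(H,\cP,\lambda)$ be a stage, and let $J_1,\ldots,J_k$ be large subgroups of $H$. Then there is a morphism $\phi$ to a stage $(\widetilde H,\widetilde\cP,\widetilde\lambda)$ such that $\phi(J_i) = \widetilde H$ for each $i$.
\end{lem}

\begin{proof}
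Apply Theorem~\ref{thm:quotient}; hypothesis (a) holds since $H$ is torsion-free. By part (v), $\widetilde H$ is torsion-free. By part (ii), we may set $\widetilde\cP := \{\phi(P) \mid P \in \cP\}$ and $\widetilde\lambda(\phi(a)) := \lambda(a)$, and (S2) is preserved. As $Q$ is closed under taking powers, part (iii) yields (S1).
\end{proof}

\begin{lem}
\label{lem:tasks}
Let $(H,\cP,\lambda)$ be a stage with $H$ perfect. Each of the following can be achieved by a surjective morphism $\phi$ to some stage $(\widetilde H,\widetilde\cP,\widetilde\lambda)$.
\begin{enumerate}
\item Given $g \in H \setminus \{1\}$, the element $\phi(g)$ has a label.
\item Given non-commuting $a,b \in Q$ with $\lambda(a) \not\approx \lambda(b)$, we have $\langle \phi(a),\phi(b)\rangle = \widetilde H$.
\item Given $g \in H \setminus \{1\}$, the normal closure of $\phi(g)$ is $\widetilde H$.
\item Given a vertex $v$ of $\Gamma$, some element of $\widetilde H$ has label $v$.
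\item Given $a,b \in Q \setminus \{1\}$, possibly equal, and a vertex $v$ with $\lambda(a) \approx v \approx \lambda(b)$, there is an element $c$ with label $v$ such that $\langle \phi(a),c\rangle$ and $\langle \phi(b),c\rangle$ are non-abelian members of $\widetilde\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\phi$ be the identity map, and add $\langle g\rangle$ to $\cP$. Give all nontrivial powers of $g$ the same label. This label is $\lambda(a)$ if $g$ is commensurable with some $a \in Q \setminus \{1\}$, and is arbitrary otherwise.

\medskip

\noindent(ii) By Lemma~\ref{lem:collapse}, it suffices to show that $\langle a,b\rangle$ is large. If it is not, then $a^m,b^m \in P^h$ for some $m \ge 1$, $P \in \cP$ and $h \in H$. Conjugating by $h^{-1}$, we obtain two non-commuting elements of $P$, whose labels are $\lambda(a)$ and $\lambda(b)$ by (S1). This contradicts (S2).

\medskip

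\noindent(iii)--(v) Let $H^* := H * \langle w\rangle$, with $w$ of infinite order. This group is non-elementary, torsion-free and hyperbolic. In the three respective cases, let $\cP^*$ be
\[\cP, \qquad \cP \cup \{\langle w\rangle\}, \qquad \cP \cup \{\langle a\rangle * \langle w\rangle,\ \langle b\rangle * \langle w\rangle\}.\]
The members of $\cP^*$ are free. They are also undistorted, and so quasiconvex, because the word length of an element of $H^*$ is the sum of the lengths of its syllables.

Let $s$ be a nontrivial element of a member of $\cP^*$. If $s$ is conjugate in $H^*$ to some $t \in Q$, then let $\lambda^*(s) := \lambda(t)$. Otherwise, let $\lambda^*(s) := v$; elements of this second kind arise only in (iv) and (v). Since $H$ is a retract of $H^*$, elements of $H$ that are conjugate in $H^*$ are conjugate in $H$. Hence $\lambda^*$ is well defined, extends $\lambda$, and satisfies (S1) on the elements of the first kind. An element of the second kind is conjugate to a power of $w$ or to a cyclically reduced word with at least two syllables. No nontrivial power of such an element is conjugate into $H$, and so (S1) holds in general. In (v), the labels on $\langle a\rangle * \langle w\rangle$ lie in $\{\lambda(a),v\}$, and similarly for $b$, which gives (S2). Thus $(H^*,\cP^*,\lambda^*)$ is a stage, and the inclusion of $H$ is a morphism.

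A finitely generated torsion-free group that is virtually free is itself free \cite{stallings}. Hence the nontrivial perfect group $H$ has no free subgroup of finite index, and so it is large in $H^*$. In (iii), the normal closure $N$ of $g$ in $H^*$ is also large. Indeed, it contains the non-commuting elements $g$ and $g^w$, and no nontrivial power of $[g,w] \in N$ is conjugate into $H$. We now apply Lemma~\ref{lem:collapse} to the subgroup $H$, together with $N$ in (iii), and restrict the resulting morphism to $H$. In (iv) and (v), the required element is the image of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
A free group of rank $2$, with $\cP$ consisting of the trivial subgroup, is a stage in which the derived subgroup is large. Lemma~\ref{lem:collapse} therefore yields a stage $(H_0,\cP_0,\lambda_0)$ with $H_0$ perfect and $2$-generated.

A \emph{task} consists of one of the five parts of Lemma~\ref{lem:tasks}, together with a choice of elements of $H_0$ and vertices of $\Gamma$ as its data. There are countably many tasks, and we list them so that each appears infinitely often. We now build a sequence of surjective morphisms between stages $(H_n,\cP_n,\lambda_n)$. If the images in $H_{n-1}$ of the data of the $n$th task satisfy the relevant hypothesis, then we apply Lemma~\ref{lem:tasks} to obtain the $n$th stage. Otherwise, we leave the stage unchanged.

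Let $G$ be the direct limit of the groups $H_n$, so that $G$ is perfect and $2$-generated. The union of the members of each $\cP_n$ embeds in $G$, and the labellings are compatible. By the tasks of type (i), each element of $H_0$ is eventually trivial or labelled. We thus obtain a labelling $\lambda$ of $G \setminus \{1\}$, and $G$ is a union of free subgroups, hence torsion-free. By the tasks of type (iv), $\lambda$ is surjective, and in particular $G \ne 1$. By those of type (iii), $G$ is simple. As $G$ is not free, every member of every $\cP_n$ embeds as a proper subgroup of $G$. The tasks of types (ii) and (v) therefore give the following, for all $x,y \in G \setminus \{1\}$.
\begin{enumerate}[label={(\Alph*)}]
\item If $x \sim y$, then $\lambda(x) \approx \lambda(y)$.
\item If $\lambda(x) \approx v \approx \lambda(y)$, then $x$ and $y$ have a common neighbour with label $v$. In particular, $x$ has a neighbour with label $v$ whenever $\lambda(x) \approx v$.
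\end{enumerate}

Part (i) of the theorem is now immediate. For (ii), let $x$ and $y$ be non-isolated, and set $k := \max\{2,d(\lambda(x),\lambda(y))\}$. By (A), $d(\lambda(x),\lambda(y)) \le d(x,y)$, so it remains to show that $d(x,y) \le k$ when $k$ is finite. There is a sequence $\lambda(x) = v_0 \approx v_1 \approx \cdots \approx v_k = \lambda(y)$. Using (B), we choose in turn vertices $x = x_0 \sim x_1 \sim \cdots \sim x_{k-2}$ with $\lambda(x_i) = v_i$, and then a common neighbour of $x_{k-2}$ and $y$. Hence $d(x,y) \le k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
The conditions are necessary by Lemmas~\ref{lem:basic}(ii) and~\ref{lem:passive}(i), since $2$-generated groups are countable. Conversely, let $\Gamma$ be the disjoint union of paths of lengths $d_i$, with an infinite path when $d_i = \infty$. Add one isolated vertex if isolated vertices are required. For the group $G$ given by Theorem~\ref{thm:simple}, the nontrivial components of $\nc(G)$ are the preimages of these paths under $\lambda$, and their diameters are the numbers $d_i$.
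\end{proof}

\end{document}
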